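\documentclass[prl,onecolumn,amsfonts,amsmath,amssymb]{revtex4}
\begin{document}
\title{Survival and loss of pair off-diagonal long-range order in interacting one-dimensional Bose mixtures with odd-wave attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two ideal 1D Bose gases A and B with a resonant odd-wave AB attraction are known to have pair off-diagonal long-range order (ODLRO) but no condensate. Here the components are given contact repulsions of arbitrary Lieb-Liniger strength $\gamma$. For two families of exact $N$-particle ground states, one resonant and one detuned, it is proved that the pair condensate survives if $\sqrt\gamma\ln N\to0$ and is lost if $\sqrt\gamma\ln N\to\infty$ with $\gamma$ bounded. At fixed $\gamma>0$ the pair correlation is $O(r^{-2/K+\epsilon})$, where $K$ is the exact Luttinger parameter. The detuned family has bounded one-particle occupations and true ODLRO for the exchange of AA with BB pairs at every $\gamma$, and it lies on a first-order phase boundary. The main tool is a finite-size Landau inequality, which also shows that the Lieb-Liniger ground state has $O(N^{1-1/(2K)+\epsilon})$ condensed atoms.
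\end{abstract}
\maketitle

In a tight atom waveguide, confinement-induced resonances make both the even-wave and the odd-wave one-dimensional (1D) interactions tunable \cite{Ols98,GraBlu04}, and sign mappings solve several strongly coupled limits \cite{Gir60,CheShi99}. One such limit is the fermionic Tonks-Girardeau (FTG) gas. It has pair off-diagonal long-range order (ODLRO) \cite{Yan62,GirMin06}, and the spectrum of its two-particle density matrix is now known completely \cite{KosSow23,Roj26}. Girardeau \cite{Gir09} found a bosonic counterpart. When two ideal Bose gases A and B are coupled by an FTG attraction, neither shows Bose-Einstein condensation (BEC), but the AA density matrix has the macroscopic eigenvalue $N_An_A/2n_B$. All of these results rely on a mapping to an \emph{ideal} gas.

Much less is established for interacting components. Girardeau and Astrakharchik \cite{GirAst09} treated inverse-square interactions and evaluated the density matrices by Monte Carlo. Contact repulsions require control of the Lieb-Liniger (LL) gas \cite{LieLin63} at long distances. Harmonic-fluid theory predicts that its $\ell$-particle density matrix decays as $r^{-\ell^2/(2K)}$ \cite{Hal81}, and Bogoliubov theory predicts a depletion of order $\sqrt\gamma\ln N$ \cite{MorCas03}. Proofs exist for impenetrable bosons \cite{Len64} and for BEC in the Gross-Pitaevskii regime $\gamma\sim N^{-2}$ \cite{LSY04}. Between these limits, the sum-rule argument against BEC assumes a bound on the static response \cite{PitStr91}, and the form-factor derivation of the asymptotics assumes the convergence of certain series \cite{Koz15}. I know of no earlier unconditional proof of algebraic decay at general coupling.

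Here the pairing result of Ref.~\cite{Gir09} is extended to components with contact repulsion. It will be proved that the pair condensate persists when $\sqrt\gamma\ln N\to0$ [Eq.~(\ref{survive})] and disappears when $\sqrt\gamma\ln N\to\infty$ [Eq.~(\ref{lost})]. At every fixed $\gamma>0$ the pair correlation decays at least with the exponent of harmonic-fluid theory, up to an arbitrarily small loss [Eq.~(\ref{sharpdecay})]. It will also be shown that a suitable detuning of the resonance preserves ODLRO without BEC at \emph{every} coupling, the order being carried by the exchange of an AA pair with a BB pair [Eqs.~(\ref{noBEC}) and (\ref{exchange})]. Finally, the repulsions turn the change of nodal structure described in Ref.~\cite{Gir09} into a first-order transition of the bulk energy.

{\it Contact interactions and duality:} Place $N_A$ atoms at $x_i$ and $N_B$ atoms at $y_j$ on a ring of length $L$, with $N_A$ and $N_B$ even. Limits are taken at fixed positive densities $n_A$ and $n_B$. Put $\hbar=2m_A=1$ and $\beta=m_A/m_B$. Wave functions are symmetric within each species and may jump at $x_i=y_j$, with one-sided values $\Psi_\pm$. The Hamiltonian is defined by the energy functional
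\begin{align}
\mathcal E[\Psi]={}&\int\Big(\sum_i|\partial_{x_i}\Psi|^2+\beta\sum_j|\partial_{y_j}\Psi|^2\Big)
+2c_A\sum_{i<i'}\int_{x_i=x_{i'}}|\Psi|^2+2\beta c_B\sum_{j<j'}\int_{y_j=y_{j'}}|\Psi|^2\nonumber\\
&+\frac12\sum_{i,j}\int_{x_i=y_j}\big(c_e|\Psi_++\Psi_-|^2+c_o|\Psi_+-\Psi_-|^2\big),\label{form}
\end{align}
with derivatives taken away from the AB contacts and all couplings nonnegative. The even-wave AB interaction is $2c_e\delta(x-y)$. The odd-wave attraction has scattering length $-1/(2\mu c_o)$, where $\mu$ is the reduced mass, so the FTG resonance is $c_o=0$. The mapping function of Ref.~\cite{Gir09}, $M=\prod_{i,j}{\rm sgn}(x_i-y_j)$, is periodic and translation invariant for even $N_A$ and $N_B$. Multiplication by $M$ interchanges $c_e$ and $c_o$ in (\ref{form}).

{\it Exact ground states:} Let $\Phi_{N,c}>0$ be the normalized ground state, of energy $E_N(c)$, of the LL Hamiltonian
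\begin{equation}
H=-\sum_{i=1}^N\partial_{z_i}^2+2c\sum_{i<j}\delta(z_i-z_j).
\end{equation}

The \emph{resonant model} has $c_o=0$ and $c_e=\infty$, so that $\Psi_+=-\Psi_-$. The masses and the couplings $c_A$, $c_B$ are arbitrary. As in Ref.~\cite{GirAst09}, the mapping removes the AB interaction, and the ground state is
\begin{equation}
\Psi=M\,\Phi_{N_A,c_A}(x_1,\dots,x_{N_A})\,\Phi_{N_B,c_B}(y_1,\dots,y_{N_B}).
\end{equation}

The \emph{detuned model} has equal masses and $c_A=c_B=c_o=c<c_e\le\infty$. To solve it, first set $c_e=c$. The terms $\Psi_+^*\Psi_-$ then cancel in (\ref{form}), and the regions with different cyclic orderings of the atoms decouple. In each region $\Phi_{N_A+N_B,c}$ is a positive eigenfunction and hence the lowest one. The ground states are therefore this function times a constant in each region. Raising $c_e$ adds a nonnegative term, which vanishes only if the constant changes sign at every AB contact. The unique ground state is thus
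\begin{equation}\label{detuned}
\Psi=M\,\Phi_{N_A+N_B,c}(x_1,\dots,x_{N_A},y_1,\dots,y_{N_B}).
\end{equation}
Its dual is the ferromagnetic state of spinor bosons \cite{EisLie02}. Related fermionic models are treated in Refs.~\cite{Gir06,ARS25}.

Both solutions reduce to Girardeau's when $c_A=c_B=0$. In each, the LL gas that contains the A atoms will be called the \emph{host gas}. It has $(N,c)=(N_A,c_A)$ in the resonant model and $N=N_A+N_B$ in the detuned model. Write $\Phi$ for its ground state, $n=N/L$ and $\gamma=c/n$. All results hold with A and B interchanged. Constants $C$ are independent of $N$ and $r$. Unless $\gamma$ is said to be fixed, they are also uniform for $\gamma\le\gamma_0$, where $\gamma_0$ is arbitrary.

{\it One-particle density matrices:} In the detuned model the momentum occupations, which are the eigenvalues of $\rho_{1A}$, satisfy
\begin{equation}\label{noBEC}
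n_{kA}\le 8n/n_B+o(1)
\end{equation}
as $N\to\infty$, uniformly in $k$ and in $0\le\gamma<\infty$. There is thus neither a condensate nor a quasicondensate.

To see this, fix the positions $Z$ of all atoms except one A atom. They cut the ring into $N-1$ gaps $J_a$. Put $\theta_a=\int_{J_a}e^{-ikx}\Phi(x,Z)dx$. Since $\Phi$ is symmetric, one may average over the assignments of species to the points of $Z$. Let $\omega(\nu)$ be the resulting mean of $(-1)^{\#B}$, where $\#B$ counts the B atoms among $\nu$ given points, and let $\Omega=\sum_{\nu=0}^{N-2}|\omega(\nu)|$. Then, with $a-b$ taken modulo $N-1$,
\begin{equation}
n_{kA}=\frac{N_A}{L}\int dZ\sum_{a,b}\omega(a-b)\theta_a^*\theta_b
\le\frac{N_A\Omega}{L}\int dZ\sum_a|J_a|\int_{J_a}\Phi^2dx=\frac{2N_A\Omega}{N}.
\end{equation}
The last step holds because the two neighbors of an atom are on average $2L/N$ apart.

Now match $\nu'=\min(\nu,N-1-\nu,\lfloor N_A/4\rfloor,\lfloor N_B/4\rfloor)$ of the given points with $\nu'$ of the other points. Swapping the species in the first unlike pair reverses the sign, so $|\omega(\nu)|$ is at most the probability that all pairs are alike. Given the earlier pairs, each pair is unlike with probability at least $\alpha/2$, where $\alpha=N_AN_B/(N_A+N_B)^2$. Hence $|\omega(\nu)|\le(1-\alpha/2)^{\nu'}$ and $\Omega\le4/\alpha+o(1)$, which gives (\ref{noBEC}).

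{\it Excitation spectrum of the host gas:} The two-particle density matrices will be controlled by a Landau inequality for the total momentum $P$,
\begin{equation}\label{Landau}
H-E_N\ge v|P|\quad\text{on the subspace }|P|\le P_0.
\end{equation}
Lieb's excitation branches \cite{Lie63} suggest such a bound (see also Ref.~\cite{CDZ09}), but it is needed here for all states of the finite system, with no error term. For $c>0$ define
\[
\vartheta(k)=2\arctan(c/k),\qquad \mathcal K(k)=2c/(c^2+k^2),
\]
and let $u\in(0,\pi n)$ solve $u=n\vartheta(u)$. For $\gamma\le\gamma_0$, $u$ lies between two positive multiples of $n\sqrt\gamma$. The sound velocity $v_s$ and the Luttinger parameter $K\ge1$ are given by \cite{Lie63,KBI93}
\begin{gather}
2\pi\varrho(k)=1+\int_{-Q}^Q\mathcal K(k-k')\varrho(k')dk',\qquad
2\pi\zeta(k)=k+\int_{-Q}^Q\mathcal K(k-k')\zeta(k')dk',\label{Lieb}\\
\int_{-Q}^Q\varrho\,dk=n,\qquad v_s=2\zeta(Q)/\varrho(Q),\qquad K=2\pi n/v_s.\nonumber
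\end{gather}
Two versions of (\ref{Landau}) will be proved.

(a) For all $N\ge2$ and $c>0$ it holds with $v=u/2$ and $P_0=\pi n$. Moreover, excited states with $P=0$ have $E-E_N\ge\pi u/L$.

(b) For fixed $\gamma>0$ and any $v<v_s$, it holds for all large $N$ with some $P_0>0$ independent of $N$.

The Bethe equations are
\begin{equation}\label{Bethe}
Lk_j=2\pi m_j+\sum_{l\ne j}\vartheta(k_j-k_l),\qquad E=\sum_jk_j^2,\qquad P=\frac{2\pi}{L}\sum_jm_j.
\end{equation}
For real $m_1\le\dots\le m_N$ they have exactly one solution $k_1<\dots<k_N$, and it is smooth in $m$. This is the convexity result of Yang and Yang \cite{YanYan69}, whose proof does not use integrality. The Bethe states with integer $m_j$ form a complete orthogonal set \cite{Dor93}, and $m=0$ is the ground state. Differentiation gives $G\,dk=2\pi\,dm$, with the symmetric positive definite matrix
\[
(Gw)_j=Lw_j+\sum_l\mathcal K_{jl}(w_j-w_l),\qquad\mathcal K_{jl}=\mathcal K(k_j-k_l).
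\]

The key property is that $LG^{-1}$ \emph{is a stochastic matrix which maps nondecreasing sequences to nondecreasing sequences}. Indeed, with $a=2N/c$ the matrix $T=1-(G-L)/a$ is stochastic. Let $w$ be nondecreasing. Since $\mathcal K$ decreases with $|k|$, one has $(\mathcal K_{j+1,l}-\mathcal K_{jl})(w_{j+1}-w_l)\le0$ for every $l$. It follows that
\[
(Tw)_{j+1}-(Tw)_j\ge\Big(1-a^{-1}\sum_l\mathcal K_{jl}\Big)(w_{j+1}-w_j)\ge0.
\]
The expansion $G^{-1}=\sum_{i\ge0}a^iT^i/(L+a)^{i+1}$ now gives the property.

To prove (a), follow the path $sm$ with $0\le s\le1$. Let $\tilde m$ be $m$ minus its mean, and let $\xi=G^{-1}\tilde m$, a nondecreasing sequence with zero sum. The mean of $m$ contributes a nonnegative amount to $dE/ds=4\pi k\cdot G^{-1}m$, so $dE/ds\ge4\pi\,\xi\cdot k$. For $k>0$ one has $k\mathcal K(k)=\sin\vartheta(k)\le\vartheta(k)$. With (\ref{Bethe}) and $\xi\cdot m=\xi\cdot G\xi\ge0$, this gives
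\begin{equation}
\tilde m\cdot k=\xi\cdot Gk\le L\,\xi\cdot k+\sum_{l<j}(\xi_j-\xi_l)\vartheta(k_j-k_l)
=2L\,\xi\cdot k-2\pi s\,\xi\cdot m\le2L\,\xi\cdot k.
\end{equation}
Thus $dE/ds\ge(2\pi/L)\,\tilde m\cdot k$.

Let $d_t$ be the mean of $k_j-k_l$ over the pairs $l\le t<j$. Subtract the average of (\ref{Bethe}) over $j\le t$ from its average over $j>t$. Since $\vartheta$ is convex on $k>0$, the result is $Ld_t\ge N\vartheta(d_t)$, and hence $d_t\ge u$. Summation by parts gives $\tilde m\cdot k=\sum_t(m_{t+1}-m_t)\,d_t\,t(N-t)/N$. Therefore
\begin{equation}\label{gap}
E-E_N\ge\frac{\pi u}{L}\sum_{t=1}^{N-1}(m_{t+1}-m_t)\min(t,N-t).
\end{equation}
For integer $m$, the number $\mathcal J=\sum_jm_j$ is congruent to $-\sum_t(m_{t+1}-m_t)t$ modulo $N$. The sum in (\ref{gap}) is therefore at least the distance from $\mathcal J$ to $N\mathbb Z$. It is also at least $1$ unless $m$ is constant. This proves (a).

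To prove (b), it suffices by reflection to take $0<\mathcal J\le\eta N$ with $\eta$ small. Let $m^*=(0,\dots,0,1,\dots,1)$ have $\mathcal J$ ones. The last $t$ entries of $m$ sum to at least $\min(t,\mathcal J)$, because either all of them are $\ge1$ or all the others are $\le0$. Summation by parts then gives $(m-m^*)\cdot w\ge0$ for every nondecreasing $w$. Since $\partial E/\partial m=4\pi w$ with $w=G^{-1}k$ nondecreasing, integration along the segment from $m^*$ to $m$ gives $E(m)\ge E(m^*)$. Along the path $sm^*$,
\begin{equation}\label{hole}
E(m^*)-E_N=4\pi\int_0^1\sum_{j>N-\mathcal J}w_j\,ds\ge2P\int_0^1Lw_{j_\eta}\,ds,\qquad j_\eta=\lceil(1-\eta)N\rceil.
\end{equation}

On this path each $k_j$ moves by at most $2\pi/L$, because $LG^{-1}$ is stochastic. The ground-state rapidities lie in $[-\pi n,\pi n]$, and $L^{-1}\sum_j\delta_{k_j}$ converges weakly to $\varrho$ on $[-Q,Q]$. Indeed, the function $k+(2/L)\sum_l\arctan[(k-k_l)/c]$ has slope at least $1$ and maps the $k_j$ to equally spaced points filling $[-\pi n,\pi n]$. Every limit point therefore solves the first equation of (\ref{Lieb}), whose solution at density $n$ is unique \cite{LieLin63}.

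Extend $\varrho$ and $\zeta$ to all real $k$ by (\ref{Lieb}). The smooth function $w_\infty=\zeta/\varrho$ obeys
\[
w_\infty(k)+\int_{-Q}^Q\mathcal K(k-k')[w_\infty(k)-w_\infty(k')]\varrho(k')dk'=k.
\]
Hence $G/L$ maps the vector $w_\infty(k_j)$ to $k_j+o(1)$, uniformly in $j$, $s$ and $\mathcal J$. Applying the stochastic matrix $LG^{-1}$ gives $Lw_j=w_\infty(k_j)+o(1)$. Finally, $k_{j_\eta}\to Q$ when $N\to\infty$ and then $\eta\to0$. Since $2w_\infty(Q)=v_s$, Eq.~(\ref{hole}) proves (b).

{\it Density fluctuations:} Combined with the $f$-sum rule, (\ref{Landau}) bounds the variance of the density, which is the quantity used in Ref.~\cite{PitStr91}. A power law requires high moments as well. These can be reached by using only positive wave numbers. Let
\[
f(z)=\sum_{0<k\le\Lambda}f_ke^{ikz},\qquad[f]^2=L\sum_kk|f_k|^2,\qquad F=\sum_if(z_i),
\]
and let $\langle\cdot\rangle$ and $\|\cdot\|_p$ refer to the probability density $\Phi^2$. Then (\ref{Landau}) implies, for any integer $m_0\ge1$,
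\begin{equation}\label{moments}
\langle|F|^{2m}\rangle\le2\,m!\,\Big(\frac{n[f]^2}{v}\Big)^m\quad\text{for }0\le m\le m_0,\quad\text{provided}\quad
\Lambda\le\min\Big(\frac{P_0}{m_0},\frac{\sqrt{nv}}{2m_0^2}\Big).
\end{equation}

For the proof, let $b_m$ be the best constant in $\|F\|_{2m}\le b_m[f]$. It is finite because there are finitely many modes. Let $f_t$ have coefficients $f_ke^{-kt}$, and let $F_t=\sum_if_t(z_i)$. The state $F_t^m\Phi=e^{-tP}F^m\Phi$ contains only momenta in $(0,P_0]$. For smooth $\chi$, the expectation of $H-E_N$ in $\chi\Phi$ equals $\langle|\nabla\chi|^2\rangle$. Hence (\ref{Landau}) gives
\begin{equation}\label{flow}
-\frac{d}{dt}\langle|F_t|^{2m}\rangle=2(F_t^m\Phi,PF_t^m\Phi)\le\frac{2m^2}{v}\Big\langle|F_t|^{2m-2}\sum_i|f_t'(z_i)|^2\Big\rangle.
\end{equation}
Put $D_t=\int|f_t'|^2dz=-\frac12\,d[f_t]^2/dt$. Then $|f_t'|^2=D_t/L+2\,{\rm Re}\,q_t$, where $q_t$ has wave numbers in $(0,\Lambda]$ and coefficients bounded by $D_t/L$. Thus $[q_t]\le\Lambda D_t/2$. By H\"older's inequality, the last expectation in (\ref{flow}) is at most
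\[
[f_t]^{2m-2}D_t\big(nb_{m-1}^{2m-2}+\Lambda b_m^{2m-1}\big),\qquad b_0^0=1.
\]
Integration over $0<t<\infty$ yields
\[
b_m^{2m}\le\frac{mn}{v}\,b_{m-1}^{2m-2}+\frac{m\Lambda}{v}\,b_m^{2m-1}.
\]
Either $b_m^2\le n/v$, or the last term is at most $b_m^{2m}/(2m_0)$. By induction $b_m^{2m}\le[1-1/(2m_0)]^{-m}m!\,(n/v)^m$, which proves (\ref{moments}).

A short-distance bound is also needed. The number $N_I$ of host atoms in an interval $I$ of fixed length satisfies
\begin{equation}\label{local}
\|N_I\|_p\le C\quad\text{for each fixed integer }p\ge1.
\end{equation}
To show this, use version (a) with $m_0=p$ and $\Lambda=\sqrt{nv}/(2p^2)$, and let $\mathcal H$ be the heat kernel of the ring at time $\tau=\Lambda^{-2}$. Suppose $L\Lambda\ge1$. The indicator of an interval $J$ of length $1/\Lambda$ is majorized by a multiple of a Fej\'er kernel with wave numbers $|k|\le\Lambda$ and coefficients $O(1/L\Lambda)$. Equation (\ref{moments}) then gives $\|N_J\|_p\le C(n/\Lambda+\sqrt{n/v})\le Cn/\Lambda$. Summing over such intervals gives $\|\sum_i\mathcal H(x-z_i)\|_p\le Cn$. If $L\Lambda<1$ the same bound holds, since then $\mathcal H\le C/L$.

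In the Feynman-Kac formula for $\Phi=e^{-\tau(H-E_N)}\Phi$, dropping all repulsions that involve the first $p$ atoms gives a pointwise upper bound. Take its $L^2$ norm in the other $N-p$ coordinates and square it, using the Minkowski and Jensen inequalities. For the $p$-point density $\mathcal D_p$ this yields
\[
\mathcal D_p\le e^{2\tau(E_N-E_{N-p})}\,\mathcal H^{\otimes p}*\mathcal D_p\le e^{2\tau(E_N-E_{N-p})}(Cn)^p.
\]
The bosonic ground state is also the lowest state without symmetry restriction, so adding atoms in the constant orbital shows $E_N-E_{N-p}\le2pcn$. The exponent is therefore at most a multiple of $c/u$, which is bounded for $\gamma\le\gamma_0$. This proves (\ref{local}).

{\it Two-particle density matrices and decay of pair order:} Fix $R>0$ and let $I_r=[r,r+R]$. With $\psi$ the field operator and $\rho_\ell\ge0$ the $\ell$-particle density matrix of the host gas, define
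\[
\phi_r=\Big(\int_{I_r}\psi\,dz\Big)^\ell\Phi,\qquad\Gamma_\ell(r)=(\phi_r,\phi_0)=\int_{I_r^\ell}\int_{I_0^\ell}\rho_\ell.
\]
If (\ref{Landau}) holds with $v\le2\pi n$, then for every $\epsilon>0$
\begin{equation}\label{decay}
\Gamma_\ell(r)\le C\,(nr)^{-(1-\epsilon)\ell^2v/(4\pi n)},\qquad1/n\le r\le L/2.
\end{equation}
Here $C$ may depend on $\epsilon$, $\ell$, $R$, $n$, $P_0$ and $\gamma_0$, but not on $v$. The proof uses a logarithmic test function, as McBryan and Spencer did for classical rotators \cite{McBSpe77}, to distinguish $\phi_r$ from $\phi_0$.

Put $\Theta_0=(v/\pi n)\ln(nr)$. Since $\Gamma_\ell\le\|\phi_0\|^2\le C$ by (\ref{local}), one may assume that $\Theta_0$ is large. Choose $m_0=\lceil2\ell^2\Theta_0\rceil$, the largest $\Lambda$ allowed in (\ref{moments}), and $f_k=(e^{-ikr}-1)/(Lk)$. Then
\[
h\equiv[f]^2=\frac2L\sum_{0<k\le\Lambda}\frac{1-\cos kr}{k}=\frac1\pi\ln(1+\Lambda r)+O(1).
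\]
Because $(v/n)\ln(v/n)$ is bounded, $\Theta\equiv vh/n=\Theta_0+O(\ln\Theta_0)$.

The function $\varphi=2\,{\rm Re}f/h$ has $\varphi(r)=1$, $\varphi(0)=-1$ and $|\varphi'|\le\Lambda/h$. Fix a small $\eta$ with $1/\eta$ an integer. For large $\Theta_0$, $\varphi$ is within $\eta/\ell$ of $1$ on $I_r$ and of $-1$ on $I_0$. For $S=\sum_i\varphi(z_i)$, Eq.~(\ref{moments}) gives $\langle S^{2m}\rangle\le2\,m!\,(4/\Theta)^m$. Markov's inequality with $m=\lfloor\Theta y^2/4\rfloor\le m_0$ then yields
\[
{\rm Prob}(|S|\ge y)\le C\sqrt\Theta\,e^{-\Theta y^2/4},\qquad0\le y\le2\ell.
\]

Let $S'$ be the sum of $\varphi$ over the $N-\ell$ arguments of $\phi_r$ or $\phi_0$. The Schwarz inequality gives
\[
\int_{S'\ge y}\phi_r^2\le R^\ell\big\langle N_{I_r}^\ell\,1_{\{S\ge y+\ell-\eta\}}\big\rangle,
\]
and similarly for $\phi_0$. Apply H\"older's inequality with exponent $1/\eta$ and use (\ref{local}). For $|y|\le\ell$ this gives
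\begin{equation}
\int_{S'\ge y}\phi_r^2\le Ce^{-\Theta(\ell+y)^2/4+O(\eta)\Theta},\qquad
\int_{S'\le y}\phi_0^2\le Ce^{-\Theta(\ell-y)^2/4+O(\eta)\Theta},
\end{equation}
where the constant in $O(\eta)$ depends only on $\ell$.

Divide the range of $S'$ into intervals of length $\eta$ covering $[-\ell,\ell]$ and two half-lines. Apply the Schwarz inequality to $\int\phi_r\phi_0$ on each piece. Since $(\ell+y)^2+(\ell-y)^2\ge2\ell^2$, each interval contributes at most $Ce^{-\Theta\ell^2/4+O(\eta)\Theta}$. Each half-line contributes at most $Ce^{-\Theta\ell^2/2+O(\eta)\Theta}$. Taking $\eta$ small proves (\ref{decay}).

In both models $|\rho_{2AA}|\le\rho_2$, because $|M|=1$ and the dual state is positive. Version (b) therefore gives, for fixed $\gamma>0$ and every $\epsilon>0$,
\begin{equation}\label{sharpdecay}
\int_{I_r^2}\int_{I_0^2}|\rho_{2AA}|\le C\,(nr)^{-2/K+\epsilon},\qquad1/n\le r\le L/2.
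\end{equation}
The finitely many small $N$ are absorbed in $C$. In the detuned model the same bound holds for $\rho_{2AB}$.

For $\ell=1$ one obtains a result for the LL gas itself. At every fixed $\gamma>0$ its condensate number obeys
\begin{equation}
N_0=R^{-2}\int_0^L\Gamma_1(r)\,dr\le CN^{1-1/(2K)+\epsilon}.
\end{equation}
Since $n_{kA}\le N_0$, this also excludes BEC of component A in the resonant model at fixed $\gamma>0$.

As in Ref.~\cite{Gir09}, pair ODLRO refers to pairs whose size stays finite. For a real, even, bounded function $g$ of compact support, the occupation of the pair orbital $g(x-x')$ is
\[
\lambda[g]=\frac{\|\Delta_g\Psi\|^2}{L\int g^2},\qquad\Delta_g=\iint g(x-x')\psi_A(x)\psi_A(x')\,dx\,dx'.
\]
For large enough $R$ one has $|g(x-x')|\le C\int1_{I_r}(x)1_{I_r}(x')\,dr$, so $\lambda[g]\le C\int_0^L\Gamma_2\,dr$. Version (a) gives $\Gamma_2\le C(nr)^{-u/(4\pi n)}$ uniformly in $\gamma\le\gamma_0$. Splitting the integral at $nr=\sqrt N$ gives $\lambda[g]/N_A\le C(N^{-1/2}+N^{-u/(8\pi n)})$. Hence
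\begin{equation}\label{lost}
\lambda[g]/N_A\to0\ \text{ for every }g\qquad\text{if }\sqrt\gamma\ln N\to\infty,\ \gamma\le\gamma_0.
\end{equation}

{\it Survival of the pair condensate:} On the other side of this scale, the depletion $\delta=1-N_0/N$ of the host gas is small:
\begin{equation}\label{depletion}
\delta\le C\big(\gamma^{1/4}+\sqrt\gamma\ln N\big),\qquad\gamma\le1.
\end{equation}
This follows from an infrared bound of the kind used in Ref.~\cite{KLS88}, with version (a) taking the place of reflection positivity.

Let $a_k$ be the mode operators, $\hat n_k=a_k^\dagger a_k$, $O=a_0^\dagger a_k$ and $V=c\int\psi^{\dagger2}\psi^2$. Commuting a factor with $O$ or $O^\dagger$ gives zero or replaces it by $L^{-1/2}$ times a mode operator and a phase. Thus $[O^\dagger,[V,O]]$ is a sum of at most 16 terms $c\int X_1^\dagger X_2\,dz$. Up to a phase, each $X_i$ is a product of two of the operators $\psi(z)$, $a_0/\sqrt L$ and $a_k/\sqrt L$. In every case $\int\|X_i\Phi\|^2dz\le nN$. For $X_i=\psi^2$ this follows from $\langle V\rangle\le E_N\le cnN$, and otherwise from the particle number. The kinetic energy contributes $k^2(\hat n_0-\hat n_k)$ to the double commutator. Therefore
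\[
\langle O^\dagger(H-E_N)O\rangle+\langle O(H-E_N)O^\dagger\rangle=\langle[O^\dagger,[H,O]]\rangle\le N(k^2+16cn).
\]
Applying (a) for $0<|k|\le\pi n$ and for $k=0$ gives
\begin{equation}
u|k|\langle\hat n_0\hat n_k\rangle\le N(k^2+16cn),\qquad{\rm Var}\,\hat n_0\le\frac{8c}{\pi u}N^2.
\end{equation}
Sum the first bound over $0<|k|\le k_*=n\gamma^{3/8}$. For the remaining modes use $\sum_{|k|>k_*}\langle\hat n_k\rangle\le E_N/k_*^2$. The result is
\[
\delta(1-\delta)=\frac{\sum_{k\ne0}\langle\hat n_0\hat n_k\rangle+{\rm Var}\,\hat n_0}{N^2}
\le C\Big(\frac{k_*^2}{un}+\frac cu\ln N+\frac{cn}{k_*^2}\Big)\le C\big(\gamma^{1/4}+\sqrt\gamma\ln N\big).
\]
At fixed $N$ the ground state is nondegenerate, so $\delta$ is continuous in $\gamma$, and it vanishes at $\gamma=0$. It cannot reach $1/2$ while the right side is below $1/4$. Beyond that range (\ref{depletion}) is trivial, so it is proved.

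It remains to pass to the physical state. Let $\Psi_M=M\Psi$ and $\sigma(x)=\prod_j{\rm sgn}(x-y_j)$. Then $\|\Delta_g\Psi\|=\|\sum U_{kl}a_ka_l\Psi_M\|$, where the mode operators now refer to A and $U_{kl}$ is the Fourier matrix of $g(x-x')\sigma(x)\sigma(x')$. At fixed B positions, $U$ has operator norm at most $\int|g|$ and squared Hilbert-Schmidt norm $L\int g^2$.

The terms other than $U_{00}a_0^2$ can be written as $\sum_{l\ne0}d_la_l$, with $d_l=2U_{0l}a_0+\sum_{k\ne0}U_{kl}a_k$. On states with $N_A-2$ A atoms,
\[
\sum_{l\ne0}d_ld_l^\dagger\le4N_A\Big(\int|g|\Big)^2+4L\int g^2.
\]
In $\Psi_M$ the mean number of A atoms outside the zero mode is $\delta N_A$. By the Schwarz inequality these terms therefore contribute at most $CN_A\sqrt\delta$ in norm.

In the remaining term, $a_0^2$ may be replaced in norm by $\sqrt{\hat n_0(\hat n_0-1)}$. This in turn may be replaced by $N_A$, with an error of at most $C(N_A\sqrt\delta+1)$. The mean of $U_{00}$ is $\int g\Pi$, where $\Pi(t)=\langle\sigma(0)\sigma(t)\rangle$ is the mean parity of the number of B atoms between $0$ and $t$. Hence
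\begin{equation}\label{pairlower}
\|\Delta_g\Psi\|/N_A\ge\int g(t)\Pi(t)\,dt-C\big(\sqrt\delta+1/N_A\big).
\end{equation}

Since $(-1)^\nu\ge1-2\nu$, one always has $\Pi(t)\ge1-2n_B|t|$. The choice $g=\max(1-2n_B|t|,0)$ then gives $\int g\Pi\ge\int g^2=1/(3n_B)$.

More can be said if the depletion $\delta_B$ of the B atoms in $\Psi_M$ also tends to zero. For $t>0$,
\[
\Pi'(t)=-2N_B\int\Psi_M(y_1=t,Z)^2(-1)^\nu dZ,
\]
where $\nu$ counts the other B atoms in $(0,t)$. By translation invariance, each unit vector $\sqrt L\,\Psi_M(y_1,\cdot)$ lies within $\sqrt{\delta_B}$ of its average over $y_1$. One may therefore average $y_1$ over the ring in this formula, which gives $\Pi'=-2n_B[\Pi+O(\sqrt{\delta_B}+t/L)]$. Thus $\Pi(t)\to e^{-2n_B|t|}$, and $g$ can be taken to be this function cut off at an arbitrarily large distance.

Combining these choices with (\ref{depletion}) and (\ref{pairlower}), the largest eigenvalue $\lambda_{AA}\ge\lambda[g]$ of $\rho_{2AA}$ satisfies
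\begin{equation}\label{survive}
\liminf\frac{\lambda_{AA}}{N_A}\ge
\begin{cases}
n_A/(3n_B)&\text{if }\sqrt\gamma\ln N\to0,\\
n_A/(2n_B)&\text{if the same condition also holds for the host gas of B.}
\end{cases}
\end{equation}
In the resonant model the first line allows any BB repulsion. The second line is the full ideal-gas value of Ref.~\cite{Gir09}, and its extra condition is automatic in the detuned model. Equations (\ref{lost}) and (\ref{survive}) show that the pair condensate is lost on the scale $\ln N\sim\gamma^{-1/2}$.

{\it Pair-exchange ODLRO:} The decay (\ref{decay}) concerns the net transport of host atoms. In the detuned model an AA pair and a BB pair can trade places with no such transport. Take $g(t)=\max(1-|t|/R,0)$ with $1/n<R<L/2$, and let
\[
W=\iint g(x-x')\,\psi_A^\dagger(x)\psi_A^\dagger(x')\psi_B(x')\psi_B(x)\,dx\,dx'.
\]
Then, uniformly in $0\le\gamma<\infty$,
\begin{equation}\label{exchange}
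\liminf_{N\to\infty}\frac{(\Psi,W^\dagger W\Psi)}{N^2}\ge\Big(\frac{n_An_B}{n^2}\Big)^2\Big(1-\frac1{nR}\Big)^2>0.
\end{equation}

Indeed, let $\Psi'$ be the state (\ref{detuned}) with particle numbers $N_A+2$ and $N_B-2$. It contains the same $\Phi$. Converting two B atoms at $z_i$ and $z_j$ into A atoms multiplies $M$ by $(-1)^{\nu_{ij}}$, where $\nu_{ij}$ counts all atoms between them, of either species. Hence
\[
\|W\Psi\|\ge(\Psi',W\Psi)=\frac{\sqrt{(N_A+1)(N_A+2)N_B(N_B-1)}}{N(N-1)}\Big\langle\sum_{i\ne j}g(z_i-z_j)(-1)^{\nu_{ij}}\Big\rangle.
\]
Now $g(z-z')=R^{-1}\int1_{I_r}(z)1_{I_r}(z')\,dr$. If $I_r$ holds $\nu$ atoms, its ordered pairs contribute
\[
2\sum_{d=1}^{\nu-1}(-1)^{d-1}(\nu-d)=2\lfloor\nu/2\rfloor\ge\nu-1.
\]
The sum over $i\ne j$ is therefore at least $N-L/R$ in every configuration, and (\ref{exchange}) follows. At fixed $\gamma$, bounded separations contribute only $O(N)$ to $(\Psi,W^\dagger W\Psi)$, by (\ref{local}). Equation (\ref{exchange}) is thus true ODLRO of the AABB density matrix, and it coexists with (\ref{noBEC}).

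{\it Quantum phase transition:} Keep equal masses and $c_A=c_B=c$, and let $c_e$ and $c_o$ be arbitrary and finite. If $c_e<c_o$, replacing $\Psi$ by $|\Psi|$ does not raise (\ref{form}), so the ground state can be chosen nonnegative. By duality it has the sign of $M$ if $c_e>c_o$. This is the change of nodal structure described in Ref.~\cite{Gir09}. With $\tilde c=\min(c_e,c_o)$, the ground-state energy $E$ of the $N=N_A+N_B$ atoms obeys
\begin{align}
E_N(c)\le E&\le E_N(c)+n(c_e+c_o-2c)&&\text{if }\tilde c\ge c,\label{sep}\\
E_N(\tilde c)\le E&\le E_N\big(c-2\alpha(c-\tilde c)\big)&&\text{if }\tilde c<c.\label{mix}
\end{align}

Both lower bounds follow by reducing all four couplings to their minimum. For the upper bound in (\ref{sep}), restrict $\Phi_{N,c}$ to the orderings in which the A atoms are consecutive. Only two of the $N$ contacts are then of AB type. Each adds $\frac12(c_e+c_o-2c)E_N'(c)/N$ to the energy, and concavity gives $E_N'(c)\le E_N'(0)\le nN$. For the upper bound in (\ref{mix}), use $\Phi_{N,c'}$ if $\tilde c=c_e$ and $M\Phi_{N,c'}$ otherwise. Here $c'=c-2N_AN_B(c-\tilde c)/[N(N-1)]$ is the coupling averaged over all pairs, and the trial energy is $E_N(c')$.

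The LL energy per particle $e_{\rm LL}(c)$ is concave and strictly increasing \cite{LieLin63}. In the thermodynamic limit $E/N$ therefore equals $e_{\rm LL}(c)$ throughout the quadrant $\tilde c\ge c$, where separated components attain it. Outside the quadrant it is lower by at least $2\alpha e_{\rm LL}'(c)(c-\tilde c)$. For $c>0$ the detuned model thus lies on a first-order phase boundary. Along $(c_e,c_o)=(c+t,c-t)$ the energy per particle has a cusp at $t=0$, so there the transition between the nodeless and nodal phases is itself of first order. For ideal components of equal mass, by contrast, (\ref{sep}) gives $E/N\to0$ on both sides, and the bulk energy has no singularity.

{\it Outlook:} At fixed $\gamma$, Eq.~(\ref{sharpdecay}) is an upper bound only. A matching lower bound is expected from Ref.~\cite{Hal81} but is not proved here. Also open are the limiting pair fraction when $\sqrt\gamma\ln N$ tends to a nonzero constant, and the absence of BEC in the resonant model when $c_A\to0$ at fixed $c_B>0$. For experiments, the exponentially large size scale suggests that weak residual repulsions should not prevent observation of the pair condensate. At strong repulsion, the order to look for is the pair exchange (\ref{exchange}), at the detuning where $c_o=c_A=c_B$.

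\end{document}
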